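\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\otg}{\otimes_\gamma}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\wap}{\mathrm{wap}}
\newcommand{\ii}{\mathrm{i}}

\title{Shifts in the bidual, and Arens regularity of the projective tensor product of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\A$ and $\B$ be $C^*$-algebras. Neufang proved that the projective Banach space tensor product $\A\otg\B$ is Arens regular if and only if $\A$ or $\B$ has the Phillips property, that is, has a bidual which is a direct sum of matrix algebras. We give a short proof. If neither bidual has this form, then each contains a shift, and the two shifts define an explicit bilinear form which is not weakly almost periodic. If one of them has this form, then every bilinear form is a norm limit of forms which factor through a homomorphism into a $C^*$-algebra. No version of Grothendieck's inequality and no operator space theory is needed.
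\end{abstract}

\section{Introduction}

Let $\A$ and $\B$ be $C^*$-algebras, and give their projective Banach space tensor product $\A\otg\B$ the multiplication $(a\otimes b)(c\otimes d)=ac\otimes bd$. Both factors are Arens regular, but this Banach algebra need not be. The question of when it is goes back to the 1981 thesis of Ljeskovac (see \cite{N1}), and partial answers were found by \"Ulger \cite{U1} and by Lau and \"Ulger \cite{LU}. It was settled by Neufang \cite[Theorem 4.1]{N1}: the algebra $\A\otg\A$ is Arens regular exactly when $\A$ has the Phillips property, and then $\A\otg\B$ is Arens regular for every $\B$. The published version \cite{N2} gives the characterization for two different algebras, and this is the form that we prove.

The proof in \cite{N1} moves to the Haagerup tensor product by means of the classical Grothendieck inequality and of results of Kumar and Rajpal \cite{KR}, which rest on its non-commutative versions. It then represents the bidual by completely bounded module maps and applies Magajna's theorems on their commutants and automatic normality. Necessity takes two separate arguments. One gives scatteredness, through Kusuda's reduction to commutative subalgebras. The other gives the Dunford--Pettis property, through results of Wittstock and the Lau--Losert theorem on topological centres.

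We use none of these results. If $\A^{**}$ is not a direct sum of matrix algebras, it contains a contraction $s$ with an orthonormal orbit $(s^n\xi)_{n\geq0}$. This covers both obstructions at once. Given such an orbit $(t^n\eta)_{n\geq0}$ for $\B^{**}$ as well, consider the form
\[
m(a,b)=\sum_{n\geq0}\langle a\xi,s^n\xi\rangle\langle b\eta,t^n\eta\rangle .
\]
The tails of this series are $w^*$-limits of translates of $m$. They tend to $0$ in the $w^*$-topology but not weakly, so $m$ is not weakly almost periodic. The converse follows from a gliding hump argument and an average over signs.

Several of the ideas have predecessors. For an infinite compact group $G$, the irregularity of $C(G)\otg C(G)$ was known to follow from Varopoulos's embedding of the Fourier algebra; see \cite[Section 2]{N1}. Our form is modelled on the case of the circle. Translations also drive Neufang's Dunford--Pettis argument, through the bidual of a group algebra, and Singh \cite{S} uses triangular truncations to prove irregularity for Schatten classes. The new point is that the single form above settles necessity for all $C^*$-algebras, although the shifts need only lie in the biduals.

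For sufficiency the strategy is not new. \"Ulger \cite[Theorem 4.5]{U1} obtained regularity from compactness of the operators $\B\to\A^*$; see also \cite{LU} and \cite{KR}. Here that compactness could be drawn from the Schur property and Akemann's work \cite{A}. We give a direct estimate instead, with the Riesz product from Pisier's proof \cite{Pi} of Tomczak-Jaegermann's theorem that duals of $C^*$-algebras have cotype~$2$.

Section \ref{prelim} fixes terminology and produces the shift. Section \ref{model} illustrates the method on Varopoulos algebras such as $\ell_\infty\otg\ell_\infty$. The main theorem is proved in Section \ref{general}, independently of that illustration. We do not treat the other results of \cite{N1}, such as the description of the centre of the bidual.

\section{Preliminaries}\label{prelim}

The following conditions appear in the main theorem and its equivalent forms.
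\begin{itemize}
\item A Banach space $X$ has the \emph{Phillips property} if the restrictions to $X$ of any $w^*$-null sequence in $X^{***}$ tend to $0$ in norm.
\item $X$ has the \emph{Schur property} if its weakly null sequences are norm null. It has the \emph{Dunford--Pettis property} (DPP) if $f_n(x_n)\to0$ whenever $(x_n)$ and $(f_n)$ are weakly null in $X$ and $X^*$.
\item A $C^*$-algebra is \emph{scattered} if each of its positive functionals is the sum of at most countably many pure ones.
\item A von Neumann algebra is \emph{finite atomic} if it is an $\ell_\infty$-direct sum of full matrix algebras.
\end{itemize}
They are linked by \cite[Theorems 3.4 and 3.6]{LU} and \cite[Lemma 3.1]{FU}.

\begin{theorem}[Lau--\"Ulger, Freedman--\"Ulger]\label{dict}
For a $C^*$-algebra $\A$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\A$ has the Phillips property;
\item[(ii)] $\A$ is scattered and has the DPP;
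\item[(iii)] $\A^*$ has the Schur property;
\item[(iv)] $\A^{**}$ is finite atomic.
\end{itemize}
\end{theorem}

This result involves neither tensor products nor Arens regularity. As in \cite{N1}, it is quoted in order to translate between (iv) and the other conditions. All our arguments work with (iv), and everything else that they use is textbook material.

Let $E$ be a Banach algebra, with closed unit ball $\Ball(E)$. For $f\in E^*$ and $u,v\in E$, put $(f\cdot u)(v)=f(uv)$. The functional $f$ is \emph{weakly almost periodic}, written $f\in\wap(E)$, if its orbit $\{f\cdot u: u\in\Ball(E)\}$ is relatively weakly compact. In that case the two iterated limits of $f(u_jv_k)$ agree for any bounded sequences $(u_j)$, $(v_k)$ for which both exist. We need three standard facts.
\begin{itemize}
\item[(W1)] $E$ is Arens regular if and only if $\wap(E)=E^*$; see \cite{Py}.
\item[(W2)] $\wap(E)$ is norm closed, since a norm limit of weakly compact operators is weakly compact.
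\item[(W3)] If $q$ is a bounded homomorphism from $E$ into a $C^*$-algebra $C$, then $g\circ q\in\wap(E)$ for all $g\in C^*$. Indeed, $C$ is Arens regular and $(g\circ q)\cdot u=q^*(g\cdot q(u))$.
\end{itemize}

We identify $(\A\otg\B)^*$ isometrically with the bounded bilinear forms on $\A\times\B$. On bounded sets, $w^*$-convergence is then pointwise convergence of forms. We regard $\A^{**}$ and $\B^{**}$ as von Neumann algebras acting on Hilbert spaces. Goldstine's theorem, applied to one variable after the other, gives the following.
\begin{itemize}
\item[(G)] Suppose that a map from $\Ball(\A^{**})\times\Ball(\B^{**})$ into a topological space is separately $w^*$-continuous and sends $\Ball(\A)\times\Ball(\B)$ into a closed set. Then all its values lie in that set.
\end{itemize}

Our last preliminary combines two familiar objects: the unilateral shift, and a Haar unitary in a diffuse algebra. We include the proof.

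\begin{lemma}\label{shift}
Let $\M\subseteq B(\Hi)$ be a von Neumann algebra which is not finite atomic. Then there are $s\in\Ball(\M)$ and $\xi\in\Hi$ such that $(s^n\xi)_{n\geq0}$ is orthonormal.
\end{lemma}

\begin{proof}
Suppose first that every non-zero projection of $\M$ majorizes a minimal one. Then $\M$ is a direct sum of algebras $B(\Hi_j)$, and some $\Hi_j$ contains an orthonormal sequence $(v_n)_{n\geq0}$. In that summand, take a contraction $s$ with $sv_n=v_{n+1}$, and let $e$ be the projection onto $\mathbb{C}v_0$. Then $es^{*k}s^ne=\delta_{kn}e$, so any unit vector $\xi\in e\Hi$ will do.

Otherwise, some projection $p\neq0$ of $\M$ majorizes no minimal projection. Fix a unit vector $\xi\in p\Hi$ and a maximal chain $\mathcal{C}$ of subprojections of $p$ in $\M$. For $0\leq r<1$, put
\[
e_r=\sup\{q\in\mathcal{C}:\|q\xi\|^2\leq r\},\qquad
e_r'=\inf\{q\in\mathcal{C}:\|q\xi\|^2>r\}.
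\]
Then $e_r\leq e_r'$ and $\|e_r\xi\|^2\leq r\leq\|e_r'\xi\|^2$. If $e_r'-e_r$ were non-zero, it would not be minimal, so some projection would lie strictly between $e_r$ and $e_r'$. It could be added to $\mathcal{C}$, contrary to maximality. Hence $\|e_r\xi\|^2=r$. With $e_1=p$, the Riemann--Stieltjes integral $s=\int_0^1\exp(2\pi\ii r)\,de_r$ is a contraction in $\M$, and
\[
\langle s^n\xi,s^k\xi\rangle=\int_0^1\exp(2\pi\ii(n-k)r)\,dr=\delta_{kn}. \qedhere
\]
\end{proof}

\section{A model case: Varopoulos algebras}\label{model}

When the shifts can be found in the algebras themselves, irregularity takes only a few lines.

\begin{proposition}\label{unitary}
Let $\A$ and $\B$ be unital $C^*$-algebras containing unitaries $u$ and $v$, each with spectrum the whole circle $\mathbb{T}$. Then $\A\otg\B$ is not Arens regular.
\end{proposition}

\begin{proof}
Extend Haar measure from $C^*(u)\cong C(\mathbb{T})$ to a state $\varphi$ of $\A$, so that $\varphi(u^n)=0$ for $n\neq0$. Choose $\psi$ likewise for $v$. The form
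\[
m(a,b)=\sum_{n\geq0}\varphi(u^{-n}a)\,\psi(v^{-n}b)
\]
is bounded, by the Bessel and Cauchy--Schwarz inequalities. For $w=u\otimes v$, the value $m(w^jw^{-k})$ is $1$ if $j\geq k$ and $0$ if $j<k$. The two iterated limits differ, so $m$ is not weakly almost periodic.
\end{proof}

\begin{example}
The sequence $u=(\exp(\ii k))_{k\geq1}$ is such a unitary in $\ell_\infty$. Thus $\ell_\infty\otg\ell_\infty$ is not Arens regular. In the formula for $m$, any Banach limit can serve as $\varphi$ and $\psi$.
\end{example}

\section{Arbitrary $C^*$-algebras}\label{general}

We now state Neufang's theorem. The case $\B=\A$, together with the implication (ii) $\Rightarrow$ (i) for arbitrary $\B$, is \cite[Theorem 4.1]{N1}.

\begin{theorem}\label{main}
For $C^*$-algebras $\A$ and $\B$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\A\otg\B$ is Arens regular;
\item[(ii)] $\A$ or $\B$ has the Phillips property, or equivalently, is scattered and has the DPP;
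\item[(iii)] $\A^{**}$ or $\B^{**}$ is finite atomic.
\end{itemize}
\end{theorem}

Two special cases, also due to Neufang, follow at once.

\begin{corollary}
If $\A$ and $\B$ are commutative, then $\A\otg\B$ is Arens regular if and only if one of them is scattered. If they are von Neumann algebras, then it is Arens regular if and only if one of them is finite-dimensional.
\end{corollary}

\begin{proof}
The first claim holds because commutative $C^*$-algebras have the DPP. For the second, a finite-dimensional algebra satisfies (iii), while an infinite-dimensional von Neumann algebra contains a unital copy of $\ell_\infty$, so that Proposition \ref{unitary} applies when both are infinite-dimensional.
\end{proof}

Conditions (ii) and (iii) are equivalent by Theorem \ref{dict}. We first prove (i) $\Rightarrow$ (iii).

\begin{theorem}\label{nec}
If neither $\A^{**}$ nor $\B^{**}$ is finite atomic, then $E=\A\otg\B$ is not Arens regular.
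\end{theorem}

\begin{proof}
By Lemma \ref{shift}, there are contractions $s\in\A^{**}$ and $t\in\B^{**}$ with orthonormal orbits $(s^n\xi)_{n\geq0}$ and $(t^n\eta)_{n\geq0}$. For $k\geq0$, define
\[
m_k(x,y)=\sum_{n\geq k}\langle x\xi,s^n\xi\rangle\langle y\eta,t^n\eta\rangle
\qquad(x\in\A^{**},\ y\in\B^{**}).
\]
By the Bessel and Cauchy--Schwarz inequalities, $|m_k(x,y)|\leq\|x\|\|y\|$, and $m_k\to0$ pointwise. For fixed $y$ we have $m_k(x,y)=\langle x\xi,\zeta\rangle$ for some vector $\zeta$, and similarly for fixed $x$. So each $m_k$ is separately $w^*$-continuous. The definition also gives
\begin{align}
m_k(x,y)&=m_0(s^{*k}x,\,t^{*k}y), \label{tail}\\
m_k(s^N,t^N)&=1\qquad(k\leq N). \label{one}
\end{align}
Restricted to $\A\times\B$, the forms $m_k$ are a $w^*$-null sequence in $E^*$.

Let $W\subseteq E^*$ be the $w^*$-closure of the orbit of $m_0$. To $(x,y)\in\Ball(\A^{**})\times\Ball(\B^{**})$, assign the form $(a,b)\mapsto m_0(xa,yb)$ in $\Ball(E^*)$. This assignment is separately $w^*$-$w^*$-continuous. For $x\in\Ball(\A)$ and $y\in\Ball(\B)$, its value is $m_0\cdot(x\otimes y)\in W$. By (G), all its values lie in $W$. Hence $m_k\in W$ for every $k$, by \eqref{tail}.

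Suppose that $E$ is Arens regular. By (W1), the weak closure of the orbit of $m_0$ is weakly compact, hence $w^*$-closed, and so equals $W$. Thus the weak and $w^*$-topologies agree on $W$, and $m_k\to0$ weakly. By Mazur's theorem, some convex combination $\mu=\sum_{k=0}^N\lambda_km_k$ has norm at most $1/2$ in $E^*$. By (G) again, $|\mu(s^N,t^N)|\leq1/2$. But $\mu(s^N,t^N)=1$ by \eqref{one}, a contradiction.
\end{proof}

Since $\A\otg\B$ and $\B\otg\A$ are isomorphic Banach algebras, the next result gives (iii) $\Rightarrow$ (i) and finishes the proof of Theorem \ref{main}.

\begin{theorem}\label{suff}
If $\A^{**}$ is finite atomic, then $E=\A\otg\B$ is Arens regular for every $C^*$-algebra $\B$.
\end{theorem}

\begin{proof}
Write $\A^{**}=\bigoplus_{j\in J}M_{n_j}$. For a finite set $F\subseteq J$, let $z_F$ be the central projection onto the summands indexed by $F$. Let $m\in E^*$. Extend $m$ to $\A^{**}\times\B$, with the same norm, by $w^*$-continuity in the first variable, and define $m_F\in E^*$ by $m_F(a,b)=m(z_Fa,b)$.

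The map $q(a\otimes b)=z_Fa\otimes b$ is a contractive homomorphism from $E$ into the $C^*$-algebra
\[
C=z_F\A^{**}\otimes\B=\bigoplus_{j\in F}M_{n_j}(\B).
\]
The form $m$ defines a linear functional $g$ on $C$, which is bounded because it is a finite sum of bounded functionals of matrix entries. Since $m_F=g\circ q$, we have $m_F\in\wap(E)$ by (W3). In view of (W1) and (W2), it remains to show that $\inf_F\|m-m_F\|=0$.

Suppose instead that $\|m-m_F\|>2\delta>0$ for all finite $F$. Given $F$, choose contractions $a\in\A$ and $b\in\B$ with $|m((1-z_F)a,b)|>2\delta$. The real or the imaginary part $h$ of $b$ satisfies $|m((1-z_F)a,h)|>\delta$. By $w^*$-continuity, $|m(z_Ga,h)|>\delta$ for some finite $G\subseteq J\setminus F$. Repeat this, taking for $F$ the union of the sets already chosen, and multiply by unimodular scalars. We obtain disjoint finite sets $G_k$, contractions $x_k\in z_{G_k}\A^{**}$ and self-adjoint contractions $h_k\in\B$ such that
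\[
m(x_k,h_k)>\delta\qquad(k\geq1).
\]

Fix $n\geq1$. For $\varepsilon\in\{-1,1\}^n$, put
\[
x_\varepsilon=\sum_{k=1}^n\varepsilon_kx_k,\qquad
b_\varepsilon=\prod_{k=1}^n\Bigl(1+\frac{\ii\,\varepsilon_kh_k}{\sqrt n}\Bigr)-1\in\B,
\]
where the product is formed in the unitization of $\B$, in increasing order of $k$. The $x_k$ lie in orthogonal central summands, so $\|x_\varepsilon\|\leq1$. As $h_k$ is self-adjoint, each factor of the product has norm at most $(1+1/n)^{1/2}$, so $\|b_\varepsilon\|\leq(1+1/n)^{n/2}+1<3$. Let $\mathbb{E}$ denote the average over $\varepsilon$. Expanding the product gives $\mathbb{E}(\varepsilon_kb_\varepsilon)=\ii h_k/\sqrt n$. Therefore
\[
\sqrt n\,\delta<\frac1{\sqrt n}\sum_{k=1}^nm(x_k,h_k)
=\bigl|\mathbb{E}\,m(x_\varepsilon,b_\varepsilon)\bigr|\leq3\|m\| ,
\]
which is impossible for large $n$.
\end{proof}

\end{document}
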